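\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\oH}{\mathring{\mathrm H}^{1}}
\newcommand{\rf}{\mathrm f}
\newcommand{\fr}{\mathfrak r}
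\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Up}{\Upsilon}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{\bfseries Liouville systems:\\ Orthogonal decomposition of Palais--Smale sequences\\ and optimal remainder estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahmedou, Fey, Hu, and Zhang obtained an orthogonal decomposition of blow-up solutions of Liouville systems on a closed surface, under a Morse assumption and restrictions on the parameters. We remove these hypotheses and strengthen the conclusion.

First, every Palais--Smale sequence with diverging norm has such a decomposition, and the closest point on the approximate manifold is globally unique. Second, for arbitrary blow-up solutions we expand the amplitudes and give the optimal bound for the remainder. Under the original hypotheses this bound is $\lam^{2-\widehat m}$, $\lam^{-1}\sqrt{\log\lam}$, or $\lam^{-1}$, according as the least decay exponent $\widehat m$ is below, equal to, or above three. Finally, we determine all parameters at which almost critical sequences blow up when no energy bound is imposed. In contrast with the scalar equation, their total mass is not quantized.
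\end{abstract}

\noindent\textbf{Keywords.} Liouville systems; orthogonal decomposition; Palais--Smale sequences; sharp estimates.

\noindent\textbf{2020 Mathematics Subject Classification.} 35J50, 35B44, 35J60.

\section{Introduction}

On a closed connected Riemann surface $(M,g)$ of unit area, consider the Liouville system
\begin{equation}\label{eq:sys}
-\Delta_gu_i=\sum_{j=1}^na_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV_g}-1\right),\qquad i\in I:=\{1,\dots,n\}.
\end{equation}
Here $n\ge2$, $\rho_i>0$, and the $h_i$ are positive and continuous. With $\one:=(1,\dots,1)$, our standing hypothesis is
\begin{enumerate}
\item[(H)] $A=(a_{ij})$ is symmetric with nonnegative entries, and $x\cdot Ax<0$ whenever $x\ne0$ and $\one\cdot x=0$.
\end{enumerate}
Such a matrix is invertible, and we write $A^{-1}=(a^{ij})$. The hypotheses (H1)--(H2) of \cite{LZ11,AFHZ1} imply (H), by \cite[Lemma~3.1]{AFHZ1}. For $n=2$, (H) asks that $a_{11}+a_{22}<2a_{12}$, while (H1)--(H2) also force $\max\{a_{11},a_{22}\}\le a_{12}$.

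Let $\oH$ consist of the functions in $H^1(M)$ with mean zero, and give $\oH$ and $\cH:=(\oH)^n$ the Dirichlet norm $\|\cdot\|$. The solutions of \eqref{eq:sys} in $\cH$ are the critical points of
\[
J_\rho(u)=\frac12\sum_{i,j}a^{ij}\int_M\nabla u_i\cdot\nabla u_j\,dV_g-\sum_i\rho_i\log\int_Mh_ie^{u_i}\,dV_g .
\]
For $a\in\R^n$ and $N\in\mathbb N=\{1,2,\dots\}$, set
\begin{gather*}
P(a):=4\,\one\cdot a-a\cdot Aa,\qquad q(a):=Aa-2\,\one,\qquad \Pi:=\{a\in[0,\infty)^n\setminus\{0\}:P(a)=0\},\\
\Lambda_{I,N}(\rho):=P\Bigl(\frac{\rho}{2\pi N}\Bigr),\qquad\Gamma_N:=\{\rho\in(0,\infty)^n:\Lambda_{I,N}(\rho)=0\}.
\end{gather*}

The entire solutions of the limit system were classified by Chanillo and Kiessling \cite{CK}, Chipot, Shafrir, and Wolansky \cite{CSW}, and Lin and Zhang \cite{LZ10}. Lin and Zhang \cite{LZ11} showed that solutions of \eqref{eq:sys} blow up only at the hypersurfaces $\Gamma_N$, and they analyzed a single bubble in \cite{LZ13}. Huang and Zhang \cite{HZ} compared the heights and masses of several bubbles. Bubbling solutions were constructed by Cheng, Li, and Zhang \cite{CLZ}.

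Ahmedou, Fey, Hu, and Zhang \cite[Theorem~1.1]{AFHZ1} added amplitudes to the projected bubbles and proved that blow-up solutions have a unique orthogonal decomposition. Their theorem assumes (H1)--(H2), $h_i\in C^3$, and that a reduced functional is Morse. The parameters must equal $\rho^*\in\Gamma_N$ or approach it transversally, from the side $\Lambda_{I,N}>0$ if $N>1$. This decomposition underlies their description of critical points at infinity \cite{AFHZ2}. For the scalar equation, Malchiodi, Malizia, and Martinazzi \cite{MMM} recently proved that the mass of approximate solutions is quantized, with no bound on the energy.

The present paper removes the Morse assumption and the restrictions on the parameters. It also passes from solutions to Palais--Smale sequences, in the spirit of Struwe's theorem \cite{Str}, and finds the optimal size of the remainder.

We use the approximate manifold of \cite{AFHZ1}. Given $\rho^*\in\Gamma_N$, write
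\[
\sigma:=\frac{\rho^*}{2\pi N},\qquad m:=A\sigma,\qquad q:=q(\sigma),\qquad\widehat m:=\min_im_i\in(2,4],\qquad\widehat I:=\{i:m_i=\widehat m\}.
\]
Let $v$ be the radial solution of $-\Delta v_i=\sum_ja_{ij}e^{v_j}$ in $\R^2$ with $\int e^{v_i}=2\pi\sigma_i$ and $\max_iv_i(0)=0$. Let $y_p$ be an isothermal chart onto $B_{2r_0}(0)$ with $y_p(p)=0$ and $g=e^{\varphi_p}|dy_p|^2$, where $\varphi_p$ and $\nabla\varphi_p$ vanish at $p$. We take $y_p$ from the M\"obius atlas given by uniformization, which determines it up to a rotation. Put $\chi_p:=\chi(|y_p|/r_0)$ for a smooth cutoff $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $G$ be the Green function with mean zero, and $\cG f:=\int_MG(\cdot,y)f(y)\,dV_g(y)$. Define
\begin{gather*}
V_{i,p,\lam}:=\chi_pe^{-\varphi_p}\lam^2e^{v_i(\lam y_p)},\qquad PW_{i,p,\lam}:=\cG V_{i,p,\lam},\\
U_{i,p,\lam,b}:=\sum_{t=1}^N\Bigl(\sum_ja_{ij}PW_{j,p_t,\lam_t}+b_{i,t}PW_{i,p_t,\lam_t}\Bigr),
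\end{gather*}
where in the last formula $(p,\lam,b)\in\cP:=M^N\times[1,\infty)^N\times[-1,1]^{nN}$. The normal space $E^N_{p,\lam,b}$ is the orthogonal complement in $\cH$ of all parameter derivatives of $U_{p,\lam,b}$. For given $u$ and $\rho$, the local mass defects are
\begin{equation}\label{eq:tau}
\tau_{i,t}:=\log\frac{\rho_i\lam_t^{-2}h_i(p_t)\exp\bigl(U_{i,p,\lam,b}(p_t)-v_i(0)\bigr)}{\int_Mh_ie^{u_i}\,dV_g}.
\end{equation}
For separated centers and $b\to0$, the defect used in \cite{AFHZ1} is $1-e^{\tau_{i,t}+o(1)}$; see \eqref{eq:Uexp}.

\begin{definition}
A sequence $u^k\in\cH$ is \emph{almost critical at} $\rho^*\in(0,\infty)^n$ if, for some $\rho^k\to\rho^*$,
\[
\|u^k\|\to\infty,\qquad\eps_k:=\|\nabla J_{\rho^k}(u^k)\|\to0 .
\]
\end{definition}

The first result applies, in particular, whenever the energy is bounded below.

\begin{theorem}\label{thm:dec}
Let $u^k$ be almost critical at $\rho^*$, and suppose that
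\begin{equation}\label{eq:E}\tag{E}
\liminf_{k\to\infty}\frac{J_{\rho^k}(u^k)}{\|u^k\|^2}\ge0 .
\end{equation}
Then $\rho^*\in\Gamma_N$ for some $N$. For large $k$, the problem
\[
\min_{(p,\lam,b)\in\cP}\|u^k-U_{p,\lam,b}\|
\]
has a minimizer $(p^k,\lam^k,b^k)$, unique up to permutation, and
\[
u^k=U_{p^k,\lam^k,b^k}+w^k,\qquad w^k\in E^N_{p^k,\lam^k,b^k}.
\]
Moreover, $L_k:=N^{-1}\sum_t\log\lam_t^k\to\infty$, and
\[
\|w^k\|+|b^k|+|\tau^k|\to0,\qquad\frac{\log\lam_t^k}{L_k}\to1,\qquad\frac{\log d_g(p_s^k,p_t^k)}{L_k}\to0\quad(s\ne t).
\]
\end{theorem}

To state the rates, let $H^g(x,p):=G(x,p)+\frac1{2\pi}\chi_p(x)\log|y_p(x)|$. For distinct $p_1,\dots,p_N$, set
\begin{gather*}
\widetilde G_t(x):=H^g(x,p_t)+\sum_{s\ne t}G(x,p_s),\qquad\rf^i_{p,t}:=h_ie^{2\pi m_i\widetilde G_t},\qquad H_t(p):=\bigl(\log\rf^i_{p,t}(p_t)\bigr)_{i\in I},\\
\cF(p):=\sum_{i,t}\rho_i^*\bigl[\log h_i(p_t)+\pi m_i\widetilde G_t(p_t)\bigr].
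\end{gather*}
This is the reduced functional, and $\nabla_{p_t}\cF=\sum_i\rho_i^*\nabla\log\rf^i_{p,t}(p_t)$ when $h_i\in C^1$. Since $q\cdot A^{-1}q>0$, there are unique $\cB_t(p)\in\R^n$ and $\delta_t(p)\in\R$ with
\begin{equation}\label{eq:B}
H_t-\frac1N\sum_sH_s=\cB_t-\delta_tq,\qquad q\cdot A^{-1}\cB_t=0 .
\end{equation}
The scale balance condition of \cite{AFHZ1} is $\cB(p)=0$. Finally, set
\[
\Up_{\widehat m}(\lam):=\begin{cases}\lam^{2-\widehat m},&2<\widehat m<3,\\ \lam^{-1}\sqrt{\log\lam},&\widehat m=3,\\ \lam^{-1},&3<\widehat m\le4,\end{cases}
\qquad\Up_k:=\max_t\Up_{\widehat m}(\lam_t^k).
\]

\begin{theorem}\label{thm:rate}
Let $h_i\in C^2(M)$, and let $u^k\in\cH$ solve \eqref{eq:sys} with $\rho^k\to\rho^*\in(0,\infty)^n$ and $\|u^k\|_\infty\to\infty$. Then Theorem~\ref{thm:dec} applies. Along a subsequence, $p^k\to p^*$, the points $p_t^*$ are distinct, $\nabla\cF(p^*)=0$, and $\log\lam_t^k-L_k\to\delta_t(p^*)$. With
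\[
\cE_k:=|\rho^k-\rho^*|+\frac{|\cB(p^k)|}{L_k}+\Up_k,
\]
the following hold.
\begin{enumerate}
\item $\|w^k\|+|b^k|+|\tau^k|\le C\cE_k$, and $\|u^k-U_{p^k,\lam^k,0}\|_{W^{2,r}}\le C_re^{(2-2/r)L_k}\cE_k$ for $1<r\le2$.
\item The amplitudes satisfy
\[
\sigma_ib^k_{i,t}=\frac{(A(\rho^k-\rho^*))_i}{2\pi N}-\frac{\cB_{i,t}(p^k)}{L_k}+O\Bigl(\Up_k+\frac{\cE_k}{L_k}\Bigr).
\]
In particular, $L_k|b^k|\to0$ if and only if $L_k|\rho^k-\rho^*|\to0$ and $\cB(p^*)=0$.
\item If $\nabla\rf^i_{p^*,t}(p_t^*)\ne0$ for some $t$ and some $i\in\widehat I$, then $\|w^k\|\ge c\,\cE_k$.
\end{enumerate}
\end{theorem}

Criticality of $p^*$ makes only a weighted sum of the gradients in (iii) vanish. We make no claim of a lower bound when the hypothesis of (iii) fails. Proposition~\ref{prop:stab} gives an estimate for almost critical sequences with separated centers.

The next statement covers all sequences allowed in \cite[Theorem~1.1]{AFHZ1}.

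\begin{corollary}\label{cor:lower}
In Theorem~\ref{thm:rate}, suppose that $|\rho^k-\rho^*|\le C\Lambda_{I,N}(\rho^k)$, or that $N=1$ and $|\rho^k-\rho^*|\le C|\Lambda_{I,1}(\rho^k)|$. Then
\[
\cB(p^*)=0,\qquad\cE_k\le C\Up_k^{1/2},\qquad L_k|b^k|\to0 .
\]
If also $N=1$ or $p^*$ is a nondegenerate critical point of $\cF$, then $\cE_k\asymp\Up_k$.
\end{corollary}

Under the Morse assumption, \cite[Theorem~1.1]{AFHZ1} gives the rate $e^{-\kappa L_k}$ for small $\kappa>0$, and \cite[Section~3.7]{AFHZ1} permits any $\kappa<\min\{1,\widehat m-2\}$. The rate $\Up_k$ is attained; see Remark~\ref{rem:sharp}. A similar square root of a logarithm occurs for the Sobolev equation in dimension six \cite{DSW}.

It remains to see what happens without \eqref{eq:E}. For vectors $X,Y$ and $a\ge0$, write $X\preceq_aY$ if $X_i\le Y_i$ for all $i$, with equality whenever $a_i>0$.

\begin{definition}
A \emph{balanced tree} is a finite rooted tree with at least one edge and the following data. Each leaf $t$ carries a mass $a_t\in\Pi$ and the vector $Y_t=0$. Each other vertex $T$ carries a vector $Y_T\in(0,\infty)^n$ and the sum $a_T$ of the masses of the leaves below it. For each vertex $T$ with parent $T'$, there are $\alpha_T,\beta_T\ge0$ such that
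\begin{equation}\label{eq:tree}
\alpha_Tq(a_T)+\beta_TY_T\preceq_{a_T}Y_{T'} .
\end{equation}
Let $\Sigma$ be the set of positive vectors $2\pi\sum_ta_t$ obtained from balanced trees.
\end{definition}

\begin{theorem}\label{thm:tree}
An almost critical sequence at $\rho^*$ exists if and only if $\rho^*\in\Sigma$, and then one exists with $\rho^k\equiv\rho^*$. For a positive $\sigma\in\Pi$, put $\Sigma_\sigma:=\{x>0:2\pi x\sigma\in\Sigma\}$.
\begin{enumerate}
\item If $A\sigma=4\,\one$, then $\Sigma_\sigma=\mathbb N$.
\item Otherwise $\Sigma_\sigma\cap(0,3]=\{1,2,3\}$, and there is $c>0$ such that $[K,(1+c)K]\subset\Sigma_\sigma$ for every integer $K\ge3$. In particular, $\Sigma_\sigma$ contains all large real numbers.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:E} cannot be dropped from Theorem~\ref{thm:dec}, and the scalar theorem of \cite{MMM} does not extend verbatim to systems. At finite energy the answer is the scalar one.

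\begin{corollary}\label{cor:PS}
The functional $J_\rho$ satisfies the Palais--Smale condition at every finite level if and only if $\rho\notin\bigcup_N\Gamma_N$.
\end{corollary}

\subsection*{Organization of the paper}
Section~\ref{sec:pre} collects the properties of the mass vectors and some weighted estimates. Section~\ref{sec:blow} extracts the bubbles and matches their masses. Theorem~\ref{thm:dec} is proved in Section~\ref{sec:dec}, and Theorem~\ref{thm:rate} and Corollary~\ref{cor:lower} in Section~\ref{sec:rate}. Section~\ref{sec:tree} treats balanced trees.

\section{Preliminaries}\label{sec:pre}

We usually omit the index $k$ and the volume element, and we pass to subsequences freely. Constants do not depend on $k$. We write $d=d_g$, and $\zeta_{x,r}$ for the mean of $\zeta$ on the geodesic ball $B(x,r)$. Inequalities between vectors are componentwise.

\subsection{Mass vectors and entire profiles}

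The use of the Lorentzian signature of $A$ comes from \cite[Section~3.1]{AFHZ1}.

\begin{lemma}\label{lem:alg}
Let $a,a'\in\Pi$.
\begin{enumerate}
\item $A$ has signature $(1,n-1)$, $\one\cdot A^{-1}\one>0$, and $a_{ij}>0$ for $i\ne j$.
\item $q(a)>0$, $a\cdot q(a)=2\,\one\cdot a$, $q(a)\cdot A^{-1}q(a)=4\,\one\cdot A^{-1}\one$, and $A$ is negative definite on $q(a)^\perp$.
\item If $a\ne a'$, then $(a-a')\cdot q(a')=-\frac12(a-a')\cdot A(a-a')>0$.
\item If $\theta q(a)\preceq_aY$ and $\theta'q(a')\preceq_{a'}Y$, where $\theta,\theta'\ge0$ are not both zero, then $a=a'$ and $\theta=\theta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Testing (H) on differences of coordinate vectors gives $a_{ij}>0$ for $i\ne j$. Hence $\one\cdot A\one>0$, which determines the signature. In this signature, $x\cdot Ax>0$ exactly when $A$ is negative definite on $(Ax)^\perp$. Those $x$ for which also $\one\cdot Ax>0$ form a convex cone $\mathcal C$. Taking $x=A^{-1}\one$ completes (i).

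The identities in (ii) restate $P(a)=0$, and they give the definiteness. Thus $q(a)^\perp$ contains no nonzero nonnegative vector. Since $a\cdot q(a)>0$, it follows that $q(a)>0$. The identity in (iii) is Taylor's formula for $P$. For all $a,a'\in\R^n$,
\begin{equation}\label{eq:Pdiff}
P(a')-P(a)=(a-a')\cdot\bigl(q(a)+q(a')\bigr).
\end{equation}
So in (iii), $a-a'$ is orthogonal to $q(a)+q(a')\in A\mathcal C$, which gives the sign. In (iv),
\[
2\theta\,\one\cdot a=a\cdot Y\ge\theta'a\cdot q(a')=2\theta'\,\one\cdot a'+\theta'(a-a')\cdot q(a').
\]
Adding the symmetric inequality and using (iii), we get $a=a'$, and then $\theta=\theta'$.
\end{proof}

A \emph{profile} is a nonzero $\nu\in L^1(\R^2)^n$ such that each $\nu_i$ either vanishes identically or is positive and solves $-\Delta\log\nu_i=(A\nu)_i$. Its mass is $a=\frac1{2\pi}\int\nu$. All principal submatrices of $A$ are irreducible, so the following results apply.
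\begin{enumerate}
\item[(F1)] A profile of mass $a$ exists if and only if $a\in\Pi$ and $P(a')>0$ for every $a'\ne0,a$ obtained from $a$ by replacing some entries by zero. Every profile is radial about one point, and $\nu_i\asymp(1+|y|)^{-(Aa)_i}$ if $a_i>0$. See \cite{CSW} and \cite[Section~2, Theorems~B and~C]{LZ11}.
\item[(F2)] If $a>0$, the profile is unique up to translation and dilation \cite[Theorem~1.1]{LZ10}.
\item[(F3)] The bounded solutions of $-\Delta Z_i=\sum_ja_{ij}e^{v_j}Z_j$ in $\R^2$ are spanned by $\partial_1v$, $\partial_2v$, and $y\cdot\nabla v+2\,\one$ \cite[Theorem~2.1(2)]{LZ13}.
\end{enumerate}
The condition on $a'$ in (F1) is automatic. Otherwise $\theta a'\in\Pi$ for some $\theta\in(0,1]$, and \eqref{eq:Pdiff} for $a$ and $\theta a'$ contradicts Lemma~\ref{lem:alg}(ii). A profile is \emph{normalized} if it is centered at $0$ and $\max_i\nu_i(0)=1$. The radial equation gives $|D^jv|\le C(1+|y|)^{-j}$ for $j=1,2$.

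\subsection{Weighted estimates}

For a fixed $\gamma\in(0,1]$, and for $p\in M$ and $\lam\ge1$, set
\[
\omega_{p,\lam}:=\lam^2\bigl(1+\lam d(\cdot,p)\bigr)^{-2-\gamma},\qquad|f|_{p,\lam}^2:=\int_M\frac{f^2}{\omega_{p,\lam}} .
\]
Then $\int\omega_{p,\lam}\le C$ and $\|f\|_{L^1}\le C|f|_{p,\lam}$.

\begin{lemma}
For $\zeta\in\oH\setminus\{0\}$ and $f,f'\in L^2(M)$,
\begin{gather}
|\zeta_{x,r}-\zeta_{x',r'}|\le C\|\zeta\|\Bigl(1+\log\frac{r+r'+d(x,x')}{\min\{r,r'\}}\Bigr)^{1/2},\label{eq:means}\\
\int\exp\bigl(c|\zeta-\zeta_{p,1/\lam}|/\|\zeta\|\bigr)\,\omega_{p,\lam}\le C,\label{eq:Trud}\\
\|\cG f\|\le C|f|_{p,\lam}+C(1+\log\lam)^{1/2}\Bigl|\int f\Bigr|,\label{eq:dual}\\
\cG f(x)=-\frac1{2\pi}\log\bigl(\lam^{-1}+d(x,p)\bigr)\int f+O(|f|_{p,\lam}),\label{eq:pot}\\
\langle\cG f,\cG f'\rangle=-\frac1{2\pi}\log\Bigl(\frac1\lam+\frac1{\lam'}+d(p,p')\Bigr)\int f\int f'+O(|f|_{p,\lam}|f'|_{p',\lam'}).\label{eq:gram}
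\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{eq:means} follows from the Poincar\'e inequality on dyadic annuli and Cauchy--Schwarz. On $B_j:=B(p,2^j/\lam)$, Trudinger's inequality bounds the mean of $\exp(|\zeta-\zeta_{p,2^j/\lam}|/\|\zeta\|)$. Moreover $\omega_{p,\lam}\le C2^{-j\gamma}/|B_j|$ on $B_j\setminus B_{j-1}$. Summing with \eqref{eq:means} gives \eqref{eq:Trud}. It follows that
\begin{equation}\label{eq:pair}
\Bigl|\int f\zeta-\zeta_{p,1/\lam}\int f\Bigr|\le C|f|_{p,\lam}\|\zeta\| .
\end{equation}
Together with \eqref{eq:means} for $r'=\operatorname{diam}M$, this proves \eqref{eq:dual}.

Next put $D:=\lam^{-1}+d(x,p)$. We claim that, for all $r\ge0$,
\[
\int\Bigl(\log\frac{r+d(x,y)}{r+D}\Bigr)^2\omega_{p,\lam}(y)\,dV_g(y)\le C .
\]
It suffices to take $r=0$. Where $d(x,y)\ge D/2$, the quotient lies in $[\frac12,1+\lam d(y,p)]$. On $B(x,D/2)$ we have $\omega_{p,\lam}\le CD^{-2}$. This proves the claim. Since $G=-\frac1{2\pi}\log d+O(1)$, the case $r=0$ gives \eqref{eq:pot}. Now write $\langle\cG f,\cG f'\rangle=\int f\,\cG f'$, apply \eqref{eq:pot} to $f'$, and use the claim with $r=1/\lam'$ to get \eqref{eq:gram}.
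\end{proof}

\subsection{Bubble configurations}

A \emph{configuration} consists of normalized profiles $\nu_1,\dots,\nu_K$ with masses $a_t$, and of sequences $p_t\in M$, $\lam_t\to\infty$ such that $\lam_td(p_s,p_t)\to\infty$ for $s\ne t$. We write
\begin{gather*}
\ell_{tt}=\ell_t:=\log\lam_t,\qquad\ell_{st}:=-\log d(p_s,p_t)\quad(s\ne t),\qquad L:=\frac1K\sum_t\ell_t,\\
\omega_t:=\omega_{p_t,\lam_t},\qquad|\cdot|_t:=|\cdot|_{p_t,\lam_t},\qquad V_{i,t}:=\chi_{p_t}e^{-\varphi_{p_t}}\lam_t^2\nu_{i,t}(\lam_ty_{p_t}).
\end{gather*}
We always take $\gamma\le\min_{i,t}q_i(a_t)$. Then $V_{i,t}\le C\omega_t$ and $\int V_{i,t}=2\pi a_{i,t}+O(\lam_t^{-\gamma})$. Let $\{\Omega_t\}$ be a partition of $M$ such that $p_t$ is a nearest center for each point of $\Omega_t$. For every $s$ and $x\in\Omega_t$, the triangle inequality gives
\begin{equation}\label{eq:cell}
-C\le\ell_{st}+\log\bigl(\lam_s^{-1}+d(x,p_s)\bigr)\le C+\log\bigl(1+\lam_td(x,p_t)\bigr).
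\end{equation}
The \emph{$t$-th blow-up coordinate} is $y=\lam_ty_{p_t}$. In it, $\lam_t^{-2}\omega_s\to0$ locally uniformly for $s\ne t$. Green's formula and $|\nabla G|\le C/d$ therefore give, locally uniformly,
\begin{equation}\label{eq:locpot}
\cG V_{i,s}-\cG V_{i,s}(p_t)\to0\quad(s\ne t),\qquad\cG V_{i,t}-\cG V_{i,t}(p_t)\to\psi_{i,t},
\end{equation}
where $\psi_{i,t}$ is the radial solution of $-\Delta\psi_{i,t}=\nu_{i,t}$ vanishing at $0$. If $a_{i,t}>0$, then $(A\psi_t)_i=\log(\nu_{i,t}/\nu_{i,t}(0))$.

\section{Blow-up analysis of almost critical sequences}\label{sec:blow}

Let $u=u^k$ be almost critical at $\rho^*$, and let $\rho=\rho^k$. Set
\[
\fn_i:=\log\Bigl(\frac1{\rho_i}\int h_ie^{u_i}\Bigr),\qquad\mu_i:=h_ie^{u_i-\fn_i},\qquad z:=A\cG\mu,\qquad\phi:=u-z .
\]
Then $\phi=A\nabla J_\rho(u)$, so $\|\phi\|\le C\eps_k$. This splitting and the use of scale invariant $L^p$ bounds are as in the scalar analysis of \cite{MMM}, which builds on \cite{BM,LS}. For a system, some components may vanish in a blow-up limit. We also need a convergence strong enough to control Dirichlet norms.

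\subsection{Local estimates}

For $0<r\le1+\operatorname{diam}M$, put $F_i(x,r):=(\log\mu_i)_{x,r}+2\log r$. Averaging the Green function gives
\begin{equation}\label{eq:F}
F_i(x,r)=-\frac1{2\pi}\int\log\bigl(r+d(x,\cdot)\bigr)(A\mu)_i+(\phi_i)_{x,r}+2\log r-\fn_i+O(1).
\end{equation}
Fix $0<\eta<\frac12\,\one\cdot\rho^*$ with $3\eta\max a_{ij}\le\pi$. Define a positive continuous function $\fr$ by $\int_{B(x,2\fr(x))}\one\cdot\mu=\eta$.

\begin{lemma}\label{lem:eps}
If $r\le\min\{1,\fr(x)\}$, then
\[
r^2\bigl((\mu_i^3)_{x,r}\bigr)^{1/3}\le Ce^{F_i(x,r)}\le C'\int_{B(x,r)}\mu_i .
\]
The second inequality holds without the restriction $r\le\fr(x)$.
\end{lemma}

\begin{proof}
The second inequality is Jensen's. For $x'\in B(x,r)$,
\[
z_i(x')-(z_i)_{x,r}\le C+\frac1{2\pi}\int_{B(x,2r)}\log\frac{3r}{d(x',\cdot)}\,(A\mu)_i .
\]
The measure $\frac6{2\pi}(A\mu)_i$ has mass at most one on $B(x,2r)$. By Jensen's inequality, $\exp(6z_i-6(z_i)_{x,r})$ has bounded mean on $B(x,r)$. The same holds with $\phi_i$ in place of $z_i$, by \eqref{eq:Trud}. Cauchy--Schwarz gives the first inequality.
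\end{proof}

\subsection{Extraction of the bubbles}

\begin{proposition}\label{prop:ext}
Along a subsequence there is a configuration such that, for small $\gamma$,
\begin{equation}\label{eq:strong}
|\mu_i1_{\Omega_t}-V_{i,t}|_t\to0\qquad\text{for all }i,t .
\end{equation}
In particular, $a_t^k:=\frac1{2\pi}\int_{\Omega_t}\mu\to a_t$ and $\rho^*=2\pi\sum_ta_t$. With $\phi_{i,t}:=(\phi_i)_{p_t,1/\lam_t}$,
\begin{equation}\label{eq:match}
\log a_{i,t}^k=Y_{i,t}^k+\phi_{i,t}-\fn_i+O(1),\qquad Y_t^k:=\sum_s\ell_{st}Aa_s^k-2\ell_t\one .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Blow-up limits.} Call a sequence of points $p$ good if $\fr(p)\to0$ and $\fr\ge\fr(p)/2$ on $B(p,R_k\fr(p))$ for some $R_k\to\infty$. In the coordinate $y_p/\fr(p)$, Lemma~\ref{lem:eps} bounds $\fr(p)^2\mu$ in $L^3_{\rm loc}$. By Green's formula, $z-z(p)$ then has locally bounded gradient, so it converges locally uniformly to some $Z$. By \eqref{eq:Trud}, $\exp(\phi_i-(\phi_i)_{p,\fr(p)})\to1$ in every $L^s_{\rm loc}$ with $s<\infty$. Since $h_i$ is continuous and the masses are bounded, $\fr(p)^2\mu_i\to\nu_i=\theta_ie^{Z_i}$ in $L^3_{\rm loc}$, with constants $\theta_i\ge0$. We have $-\Delta Z=A\nu$ and $\int_{B_2}\one\cdot\nu=\eta$. Thus $\nu$ is a profile.

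\emph{Selection.} If $\min\fr$ stayed away from zero, $\mu$ would be bounded in $L^3$ and $u$ in $\cH$. Hence a minimum point $p_1$ of $\fr$ is good. Suppose that good points $p_1,\dots,p_K$ satisfy $d(p_s,p_t)/\fr(p_t)\to\infty$ for $s\ne t$, and put $D:=\min_td(\cdot,p_t)$. If $\max D/\fr\to\infty$, let $p_{K+1}$ be a maximum point. It is good, because $\fr\ge\fr(p_{K+1})/2$ on $B(p_{K+1},D(p_{K+1})/2)$. Also $d(p_{K+1},p_t)/\fr(p_t)\to\infty$, since otherwise the goodness of $p_t$ would bound $D/\fr$ at $p_{K+1}$. The disjoint balls $B(p_t,2\fr(p_t))$ each carry mass $\eta$, so the process stops, with $\fr\ge cD$.

Move each $p_t$ by $O(\fr(p_t))$ and choose $\lam_t\asymp1/\fr(p_t)$ so that its profile is normalized. We obtain a configuration with
\[
\fr(x)\ge c_0\bigl(\lam_t^{-1}+d(x,p_t)\bigr)\qquad(x\in\Omega_t)
\]
for a small constant $c_0>0$.

\emph{Decay.} By Lemma~\ref{lem:alg}(ii), we may take $3\gamma<q_i(a_t)$ for all $i,t$, including those with $a_{i,t}=0$. For a large fixed $R$, the mass of $(A\mu)_i$ in $B(p_t,R/\lam_t)$ is then at least $2\pi(2+2\gamma)$. Put $F_{i,t}:=F_i(p_t,1/\lam_t)\le C$. Since $(A\mu)_i\ge0$, \eqref{eq:F} and \eqref{eq:means} give, for all $r\ge1/\lam_t$,
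\[
F_i(p_t,r)\le F_{i,t}-(2\gamma-C\|\phi\|)\log(\lam_tr)+C\le F_{i,t}-\gamma\log(\lam_tr)+C .
\]
For $x\in\Omega_t$ and $r=\lam_t^{-1}+d(x,p_t)$, they also give $F_i(x,c_0r)\le F_i(p_t,r)+C$. By Lemma~\ref{lem:eps}, the mean of $\mu_i^2$ on $B(x,c_0r)$ is at most $Ce^{2F_{i,t}}\omega_t(x)^2$. The part $\Omega_t^j$ of $\Omega_t$ where $2^j\le\lam_tr<2^{j+1}$ is covered by boundedly many such balls. Hence
\[
\int_{\Omega_t^j}\frac{\mu_i^2}{\omega_t}\le Ce^{2F_{i,t}}2^{-j\gamma}\qquad(j\ge0).
\]
With the local convergence, this proves \eqref{eq:strong}. It also gives $a_{i,t}^k\le Ce^{F_{i,t}}$, and the reverse bound is in Lemma~\ref{lem:eps}. Finally, \eqref{eq:pot} gives $z=\sum_s\ell_{st}Aa_s^k+O(1)$ on $B(p_t,1/\lam_t)$. This proves \eqref{eq:match}.
\end{proof}

\subsection{Energy and mass matching}

\begin{proposition}\label{prop:en}
In Proposition~\ref{prop:ext}, $\|u\|^2\asymp L$ and
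\begin{equation}\label{eq:energy}
J_\rho(u)=-\pi\sum_{s\ne t}\ell_{st}\,a_s\cdot Aa_t+o(L).
\end{equation}
Thus \eqref{eq:E} holds if and only if $\ell_{st}=o(L)$ for $s\ne t$. In that case $\rho^*\in\Gamma_K$, every $a_t$ equals $\rho^*/(2\pi K)$, and $\ell_t/L\to1$.
\end{proposition}

\begin{proof}
By \eqref{eq:gram}, $\langle\cG\mu_i,\cG\mu_j\rangle=2\pi\sum_{s,t}\ell_{st}a_{i,s}^ka_{j,t}^k+O(1)$, where $-C\le\ell_{st}\le\ell_t$. Hence $\|u\|^2\asymp L$, and the quadratic part of $J_\rho(u)$ is $\pi\sum_{s,t}\ell_{st}a_s\cdot Aa_t+o(L)$. By \eqref{eq:means}, $\phi_{i,t}=o(L)$. So \eqref{eq:match} gives $\fn=O(L)$ and
\begin{equation}\label{eq:limmatch}
\lim Y_t^k/L\preceq_{a_t}\lim\fn/L .
\end{equation}
Therefore
\[
\rho\cdot\fn=2\pi\sum_ta_t\cdot Y_t^k+o(L)=2\pi\sum_{s,t}\ell_{st}a_s\cdot Aa_t-4\pi\sum_t\ell_t\,\one\cdot a_t+o(L).
\]
Subtracting and using $P(a_t)=0$ proves \eqref{eq:energy}. The equivalence follows because $a_s\cdot Aa_t>0$. Under \eqref{eq:E}, the left side of \eqref{eq:limmatch} is $\theta_tq(a_t)$, where the numbers $\theta_t=\lim\ell_t/L$ have average one. Lemma~\ref{lem:alg}(iv) shows that $a_t$ and $\theta_t$ do not depend on $t$.
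\end{proof}

\section{Orthogonal decomposition}\label{sec:dec}

Assume the hypotheses of Theorem~\ref{thm:dec}. By Proposition~\ref{prop:en} and (F2), $\rho^*\in\Gamma_N$ with $N=K$, and $\nu_{i,t}=e^{v_i}$. Denote the centers and scales of Proposition~\ref{prop:ext} by $\widehat p,\widehat\lam$. Choose $\widehat b_{i,t}$ so that
\[
\sum_ja_{ij}(\mu_j1_{\Omega_t}-V_{j,t})-\widehat b_{i,t}V_{i,t}
\]
has integral zero. By \eqref{eq:strong}, $\widehat b\to0$ and these functions tend to zero in $|\cdot|_t$. Their potentials add up to $z_i-\widehat U_i$, where $\widehat U:=U_{\widehat p,\widehat\lam,\widehat b}$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:prelim}
\|u-\widehat U\|\to0 .
\end{equation}

\subsection{Normalized coordinates}

We follow the least squares method of \cite{BC} and \cite[Lemma~2.3]{AFHZ1}. Here the centers may collide and the scales need not be comparable. Write $U_{p,\lam,b}=\Theta(\xi)$, where
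\[
\xi:=\Bigl(\bigl(\widehat\lam_ty_{\widehat p_t}(p_t)\bigr)_t,\ \bigl(\log(\lam_t/\widehat\lam_t)\bigr)_t,\ \sqrt L\,(b-\widehat b)\Bigr).
\]

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item For large $k$, $\|D\Theta\|+\|D^2\Theta\|\le C$ on $|\xi|\le1$, and $\|D\Theta(0)\xi'\|\ge c|\xi'|$.
\item If a sequence in $\cP$ satisfies $\|U_{p,\lam,b}-\widehat U\|\to0$, then $\xi\to0$ after relabeling.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first and second derivatives of $V_{i,p_t,\lam_t}$ in the center and scale coordinates are $O(\omega_t)$. Their integrals are $O(\widehat\lam_t^{-\gamma})$, because $\int V_{i,p,\lam}=\int_{\R^2}\chi(|y|/(\lam r_0))e^{v_i}$. By \eqref{eq:dual} their potentials are bounded, and $\|\cG V_{i,p_t,\lam_t}\|\le C\sqrt L$. This gives the upper bounds.

Suppose that $|\xi'|=1$ and $D\Theta(0)\xi'\to0$. Test against $C_c^\infty$ functions of the $t$-th blow-up coordinate; these have fixed Dirichlet norm. The amplitude directions and the other bubbles contribute $o(1)$. If $y_0$ and $s_0$ are the limits of the $t$-th center and scale entries of $\xi'$, we obtain
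\[
\bigl(s_0(2+y\cdot\nabla)-y_0\cdot\nabla\bigr)\sum_ja_{ij}e^{v_j}=0 .
\]
Evaluation at $0$ gives $s_0=0$, and then $y_0=0$. So only the amplitude entries of $\xi'$ survive. By \eqref{eq:gram} and Proposition~\ref{prop:en}, the matrix $L^{-1}\langle\cG V_{i,s},\cG V_{i,t}\rangle$ tends to $2\pi\sigma_i^2$ times the identity. This is a contradiction.

(ii) In the $t$-th blow-up coordinate, the measures $-\Delta_gU_{i,p,\lam,b}\,dV_g$ converge locally weakly to $\sum_ja_{ij}e^{v_j}dy$. Say that $s$ matches $t$ if $\lam_s/\widehat\lam_t\to\theta\in(0,\infty)$ and $p_s$ converges in this coordinate to a point $y_0$. Since $V_{i,p,\lam}\le C\omega_{p,\lam}$, a bubble that does not match $t$ contributes zero or a point mass to the limit. Hence each $t$ is matched by some $s$. No $s$ matches two indices, so the matching is a bijection, which we take to be the identity. Comparing absolutely continuous parts gives
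\[
\sum_ja_{ij}e^{v_j(y)}=\theta^2\Bigl(\sum_ja_{ij}e^{v_j}+(\lim b_{i,t})e^{v_i}\Bigr)\bigl(\theta(y-y_0)\bigr).
\]
Integration gives $b_{i,t}\to0$. The left side has a unique maximum, so $y_0=0$ and $\theta=1$. The derivative bounds from (i) now give $\|U_{\widehat p,\widehat\lam,b}-\widehat U\|\to0$. The limit of the matrix above then yields $\sqrt L\,|b-\widehat b|\to0$.
\end{proof}

\subsection{Minimizing parameters}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
By Lemma~\ref{lem:chart}(i) and \eqref{eq:prelim}, the Hessian of $\|u-\Theta(\xi)\|^2$ is at least $c-C|\xi|-o(1)$. So this function is strictly convex on a fixed small closed ball. By Lemma~\ref{lem:chart}(ii), every point of $\cP$ with $\|u-U_{p,\lam,b}\|\le\|u-\widehat U\|$ lies, after relabeling, in a ball $|\xi|\le o(1)$. Hence a global minimizer exists, is interior, and is unique up to permutation. Its Euler equations say that $w\in E^N_{p,\lam,b}$. Since $\xi\to0$, the assertions on $w$, $b$, the scales, and the distances follow from \eqref{eq:prelim} and Proposition~\ref{prop:en}.

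From now on the configuration is the minimizing one, and $U:=U_{p,\lam,b}$. Orthogonality to the amplitude directions reads $\int w_iV_{i,t}=0$. By \eqref{eq:pair}, $|(w_i)_{p_t,1/\lam_t}|\le C\|w\|$, so
\begin{equation}\label{eq:wexp}
\int\exp(c|w_i|/\|w\|)\,\omega_t\le C\qquad\text{if }w\ne0 .
\end{equation}
By \eqref{eq:tau},
\begin{equation}\label{eq:mu}
\mu_i=\lam_t^2\frac{h_i}{h_i(p_t)}\exp\bigl(U_i-U_i(p_t)+v_i(0)+w_i+\tau_{i,t}\bigr).
\end{equation}
In the $t$-th blow-up coordinate, $\lam_t^{-2}\mu_i\to e^{v_i}$ and $w_i\to0$ in $L^2_{\rm loc}$. By \eqref{eq:locpot}, $U_i-U_i(p_t)\to v_i-v_i(0)$. Thus $\tau_{i,t}\to0$. The argument applies to every subsequence, and $N$ is determined by $\rho^*$. So the conclusions hold for the full sequence.
\end{proof}

\section{Sharp estimates for the remainder and the amplitudes}\label{sec:rate}

In Subsections~\ref{ss:dens} and~\ref{ss:rem}, $u$ is as in Theorem~\ref{thm:dec}, $h_i\in C^2$, and $d(p_s,p_t)\ge c>0$ for $s\ne t$. We drop $k$ from $\eps_k$ and $\Up_k$, and set
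\[
\widehat q:=\widehat m-2,\qquad\gamma:=\min\{1,\widehat q\},\qquad S:=\|w\|+|b|+|\tau|+\Up,\qquad\Up':=\Up+\Up^{1/2}S .
\]
Then $S\to0$, $\lam_t^{-\gamma}\le\Up$, and $L\Up^{1/2}\to0$. Estimate \eqref{eq:wexp} remains valid for this $\gamma$, with the same proof. Let $D_t:=\{|y_{p_t}|<r_1\}$, where $r_1<r_0/4$ is fixed so that the disk of radius $2r_1$ lies in $\Omega_t$. On $D_t$ we write $x=y_{p_t}$ and $y=\lam_tx$. The function $\Up_{\widehat m}$ enters through
\begin{equation}\label{eq:Ups}
\bigl\|(1+\lam_t|x|)^{-\widehat q}\bigr\|_{L^2(D_t)}\asymp\Up_{\widehat m}(\lam_t).
\end{equation}

\subsection{Expansion of the density}\label{ss:dens}

Put $\psi:=A^{-1}(v-v(0))$, so that $-\Delta\psi_i=e^{v_i}$. For a suitable constant, $\vartheta_i:=\psi_i+\sigma_i\log|y|-\mathrm{const}$ satisfies $|\vartheta_i|+|y||\nabla\vartheta_i|\le C|y|^{-\gamma}$. As in \cite[Lemma~A.1]{AFHZ1},
\[
\cG V_{i,t}=2\pi\sigma_iG(\cdot,p_t)+\chi_{p_t}\vartheta_i(\lam_ty_{p_t})+O_{C^1}(\lam_t^{-\gamma}).
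\]
Indeed, the Dirac masses cancel, and both the Laplacian and the mean of the error are $O(\lam_t^{-\gamma})$. Hence $U=O(1)$ outside the disks. On $D_t$,
\begin{equation}\label{eq:Uexp}
U_i=v_i(y)+b_{i,t}\psi_i(y)+(m_i+\sigma_ib_{i,t})\ell_t+2\pi m_i\widetilde G_t-\mathfrak c_i+O_{C^1}(S),
\end{equation}
where $\mathfrak c_i:=\lim_{|y|\to\infty}(v_i+m_i\log|y|)$ and the $C^1$ norm refers to $x$. By \eqref{eq:mu}, $\mu_i=V_{i,t}Q_{i,t}e^{Z_{i,t}}$ on $D_t$, with
\[
Q_{i,t}:=e^{\varphi_{p_t}}\frac{\rf^i_{p,t}}{\rf^i_{p,t}(p_t)},\qquad Z_{i,t}=w_i+b_{i,t}\psi_i(y)+\tau_{i,t}+O(S|x|).
\]
The functions $Q_{i,t}$ are bounded in $C^2$ and equal $1$ at $p_t$. Define
\[
f_{i,t}:=V_{i,t}Q_{i,t}(e^{Z_{i,t}}-1)1_{D_t},\qquad\tilde f_{i,t}:=V_{i,t}(Q_{i,t}-1)1_{D_t},\qquad\Phi_{i,t}:=\sum_ja_{ij}f_{j,t}-b_{i,t}V_{i,t}.
\]

\begin{lemma}
We have
\begin{gather}
\mu_i=\sum_t(V_{i,t}+f_{i,t}+\tilde f_{i,t})+O_{L^2}(\Up'),\label{eq:split}\\
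|f_{i,t}|_t\le CS,\qquad\bigl|f_{i,t}-V_{i,t}(w_i+b_{i,t}\psi_i+\tau_{i,t})1_{D_t}\bigr|_t=o(S),\label{eq:lin}\\
\|\cG\tilde f_{i,t}\|+\Bigl|\int\tilde f_{i,t}\Bigr|\le C\Up,\label{eq:force}\\
\Bigl\|w_i-\sum_t\cG\Phi_{i,t}\Bigr\|\le C(\eps+\Up').\label{eq:weq}
\end{gather}
\end{lemma}

\begin{proof}
Outside $D_t$ we have $V_{i,t}=O(\Up)$. Outside all disks, \eqref{eq:mu} and \eqref{eq:Uexp} give $\mu_i\le C\lam_1^{-\gamma+C|b|}e^{w_i}$. Here $e^{w_i}$ is bounded in $L^2$, and $\lam_1^{-\gamma+C|b|}\le\lam_1^{-\gamma}+C|b|\lam_1^{-\gamma/2}$. This proves \eqref{eq:split}. By \eqref{eq:wexp}, $\int_{D_t}\exp(c|Z_{i,t}|/S)\,\omega_t\le C$. Taylor's formula and $\int_{D_t}|x|^4\omega_t\to0$ give \eqref{eq:lin}.

Let $\zeta\in\oH$ with $\|\zeta\|=1$, and let $\bar\zeta$ be its mean on the circles $|x|=\mathrm{const}$. Then $\int_{D_t}|\zeta-\bar\zeta|^2|x|^{-2}\le C$ by Wirtinger's inequality, and $|\bar\zeta|\le C(1+|\log|x||)$. Since $|x||\tilde f_{i,t}|\le C(1+\lam_t|x|)^{-\widehat q}$, \eqref{eq:Ups} gives $|\int\tilde f_{i,t}(\zeta-\bar\zeta)|\le C\Up$. The measure $V_{i,t}\,dV_g$ is radial, and the circle means of $Q_{i,t}-1$ are $O(|x|^2)$. Thus
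\[
\Bigl|\int\tilde f_{i,t}\bar\zeta\Bigr|+\Bigl|\int\tilde f_{i,t}\Bigr|\le C\int_{D_t}(\lam_t|x|)^{-\gamma}(1+|\log|x||)\le C\Up .
\]
This proves \eqref{eq:force}. Inserting \eqref{eq:split} in $w=\phi+A\cG\mu-U$ gives \eqref{eq:weq}.
\end{proof}

\subsection{Upper and lower bounds}\label{ss:rem}

The first part of the next argument is close to the inversion of the normal Hessian in \cite[Lemma~3.1]{AFHZ2}. The second part shows that the remainder also controls the amplitudes.

\begin{proposition}\label{prop:stab}
For large $k$,
\[
\|w\|+|b|+|\tau|\le C\bigl(\eps+\Up+\min\{|b|,\|w\|\}\bigr).
\]
\end{proposition}

\begin{proof}
Otherwise $\eps+\Up'+\min\{|b|,\|w\|\}=o(S)$ along a subsequence. Fix $t$ and use the $t$-th blow-up coordinate. Let $b_{i,t}/S\to\bar b_i$ and $\tau_{i,t}/S\to\bar\tau_i$. By \eqref{eq:wexp} and Rellich's theorem, $w1_{D_t}/S\to W$ weakly in $H^1_{\rm loc}$ and strongly in $L^2((1+|y|)^{-2-\gamma}dy)$. Moreover $\nabla W\in L^2$ and $\int W_ie^{v_i}=0$. Put $Z_i:=W_i+\bar b_i\psi_i+\bar\tau_i$. By \eqref{eq:lin} and \eqref{eq:weq},
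\begin{equation}\label{eq:Jac}
-\Delta Z_i=\sum_ja_{ij}e^{v_j}Z_j\qquad\text{in }\R^2 .
\end{equation}

Suppose first that $\bar b=0$. By the planar version of \eqref{eq:pot}, the logarithmic potential of the right side is a multiple of $\log(1+|y|)$ plus a bounded function. Its difference from $Z_i$ is harmonic and lies in the weighted $L^2$ space above, so it is constant. Since $\nabla Z_i\in L^2$, the logarithm is absent. Thus $Z$ is bounded and lies in the kernel described in (F3). Orthogonality of $w$ to the center and scale directions passes to the limit and gives $\sum_i\int W_i\Delta Z_i'=0$ for every $Z'$ in that kernel. Taking $Z'=Z$ yields $\nabla Z=0$. Then $Z=0$ by \eqref{eq:Jac}, and $\int W_ie^{v_i}=0$ gives $W=0$ and $\bar\tau=0$.

Suppose now that $\bar b\ne0$. Then $\|w\|=o(S)$, so $W=0$, and \eqref{eq:Jac} becomes
\[
e^{v_i}(\bar b_i\psi_i+\bar\tau_i)=\sum_ja^{ij}\bar b_je^{v_j}.
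\]
Among the indices with $\bar b_i\ne0$, choose one with the least $m_i$. At infinity, the right side is $O(|y|^{-m_i})$, while the left side has size $|y|^{-m_i}\log|y|$. This is impossible.

So $|b|+|\tau|=o(S)$, and $|\Phi_{i,t}|_t=o(S)$ for all $i,t$ by \eqref{eq:lin}. Pairing \eqref{eq:weq} with $w_i$ and using \eqref{eq:wexp} gives $\|w\|=o(S)$. Hence $S=o(S)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:low}
Suppose that the scales are comparable and that $|\nabla Q_{i,t}(p_t)|\ge c>0$ for some $t$ and some $i\in\widehat I$. Then $S\le C(\eps+\|w\|)$.
\end{lemma}

\begin{proof}
Write $\lam=\lam_t$, and rotate the chart so that $\nabla Q_{i,t}(p_t)$ points along the positive $x_1$ axis. For a small fixed $\theta>0$, set
\[
\zeta:=\lam x_1(1+\lam|x|)^{-\widehat q}\chi(|x|/\theta),\qquad\mathcal T^2:=\int_{|x|<\theta}(1+\lam|x|)^{-2\widehat q}\,dx .
\]
For large $k$, with constants independent of $\theta$,
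\[
\mathcal T\ge c\theta\Up,\qquad\|\nabla\zeta\|_{L^2}+\|\zeta\|_{L^2(\omega_t)}\le C\lam\mathcal T,\qquad\|\zeta\|_{L^1}\le C\theta^2\lam\mathcal T .
\]
Since $e^{v_i}\asymp(1+|y|)^{-2-\widehat q}$, Taylor's formula for $Q_{i,t}$ gives $\int\tilde f_{i,t}\zeta\ge(c-C\theta)\lam\mathcal T^2$. On $D_t$,
\[
-\Delta_g\bigl(A^{-1}(w-\phi)\bigr)_i=\tilde f_{i,t}+f_{i,t}-\sum_ja^{ij}b_{j,t}V_{j,t}+O_{L^\infty}(S),
\]
where the last term collects the other bubbles and the mean. Test this with $\zeta$. As $\zeta$ is odd, the radial terms here and in \eqref{eq:lin} drop out. Dividing by $\lam\mathcal T$, we get
\[
c\theta\Up\le C(\eps+\|w\|)+C\theta^2S+o(S).
\]
By Proposition~\ref{prop:stab}, $S\le C(\eps+\Up+\|w\|)$. Fixing $\theta$ small proves the lemma.
\end{proof}

\subsection{Blow-up solutions}

Now let $u$ be as in Theorem~\ref{thm:rate}. Solutions bounded in $\cH$ are bounded in $L^\infty$, so $u$ is almost critical with $\eps=0$. For a smooth vector field $X$, put $\mathcal K_X(x,x'):=X(x)\cdot\nabla_xG+X(x')\cdot\nabla_{x'}G$. Then $|\mathcal K_X|\le C\|X\|_{C^1}$. Since $u=A\cG\mu$, the identity $\sum_i\int\operatorname{div}(\mu_iX)=0$ becomes
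\begin{equation}\label{eq:Poh}
\sum_i\int(\operatorname{div}X+X\cdot\nabla\log h_i)\mu_i+\frac12\iint\mathcal K_X(x,x')\,\mu(x)\cdot A\mu(x')=0 .
\end{equation}
The next lemma is known under (H1)--(H2) \cite{LZ11}. Its proof follows the scalar argument of \cite{OS,MMM}.

\begin{lemma}\label{lem:sep}
The centers in Proposition~\ref{prop:ext} stay apart. Consequently \eqref{eq:E} holds.
\end{lemma}

\begin{proof}
Suppose that the least distance $d_k$ between centers tends to zero. Take the chart at a point of a closest pair and dilate it by $1/d_k$. Let $I_0$ be the set of centers that remain bounded. They converge to distinct points $x_t$, and $|I_0|\ge2$. Use $X(x)=d_kX_0(x/d_k)$, where $X_0\in C_c^\infty(\R^2;\R^2)$ equals the constant $x_t$ near each $x_t$. The coefficients in \eqref{eq:Poh} are bounded. By \eqref{eq:strong}, all but an arbitrarily small part of $\mu$ lies in the balls $B(p_t,R/\lam_t)$. On these balls the first coefficient tends to zero. The kernel tends to $-1/(2\pi)$ on products of two different balls from $I_0$, and to zero on all other products. Hence $\sum_{s\ne t\in I_0}a_s\cdot Aa_t=0$, which is false. Proposition~\ref{prop:en} now gives \eqref{eq:E}.
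\end{proof}

The results of the last two subsections therefore apply. Let $a_t^k=\frac1{2\pi}\int_{\Omega_t}\mu$, and put $\cR:=\Up+S/L$. Then $\Up'\le C\cR$ and $L\cR\to0$.

\begin{lemma}
For all $i$ and $t$, we have $a_t^k=\sigma+O(S)$ and
\begin{gather}
P(a_t^k)=O(\Up'),\qquad|\nabla\cF(p)|\le C(S+\sqrt L\,\Up),\label{eq:PF}\\
\sigma_ib_{i,t}=\bigl(A(a_t^k-\sigma)\bigr)_i+O(\cR),\label{eq:ba}\\
\ell_tq(a_t^k)+H_t(p)=\fn+\mathfrak c+O(L\cR).\label{eq:fine}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:split}--\eqref{eq:force},
\begin{equation}\label{eq:af}
2\pi(a_{i,t}^k-\sigma_i)=\int f_{i,t}+O(\Up')=O(S).
\end{equation}
We have $\int_{D_t}|x|^2\omega_t\le C\Up$, and hence $\int|x||f_{i,t}|\le CS\Up^{1/2}$. Also $\int_{D_t}xV_{i,t}=0$, and $\int_{D_t}|x|V_{i,t}\le C\sqrt L\,\Up$ by \eqref{eq:Ups} and Cauchy--Schwarz. It follows that
\[
\int_{\Omega_t\setminus D_t}\mu_i+\Bigl|\int_{D_t}x\mu_i\Bigr|+\int_{D_t}|x|^2\mu_i\le C\Up',\qquad\int_{D_t}|x|\mu_i\le C\sqrt L\,\Up' .
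\]
Apply \eqref{eq:Poh} to fields supported in $\{|x|<2r_1\}$ and equal on $D_t$ to $x$ or to a constant. In both cases $\mathcal K_X$ is smooth on every product of disks, and we expand the coefficients at the centers. For $X=x$, the first coefficient is $2+x\cdot\nabla\log h_i(p_t)+O(|x|^2)$. The kernel is $-1/(2\pi)$ at $(p_t,p_t)$ and zero at the other pairs of centers. This gives $\pi P(a_t^k)=O(\Up')$. Constant fields give
\[
\sum_ia_{i,t}^k\nabla\Bigl[\log h_i+2\pi(Aa_t^k)_iH^g(\cdot,p_t)+2\pi\sum_{s\ne t}(Aa_s^k)_iG(\cdot,p_s)\Bigr](p_t)=O(\sqrt L\,\Up').
\]
Replacing the masses by $\sigma$ completes \eqref{eq:PF}.

Pair \eqref{eq:weq} with $\cG V_{i,t}$, which is orthogonal to $w_i$. By \eqref{eq:gram}, $L\int\Phi_{i,t}=O(S+\sqrt L\,\Up')$. With \eqref{eq:af}, this gives \eqref{eq:ba}. Finally, \eqref{eq:tau} and \eqref{eq:Uexp} yield
\[
\tau_{i,t}=(q_i+\sigma_ib_{i,t})\ell_t+H_{i,t}(p)-\mathfrak c_i-\fn_i+O(S),
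\]
and \eqref{eq:fine} follows from \eqref{eq:ba}.
\end{proof}

As in \cite{HZ}, we compare the scales through the quadratic constraint on the masses. The limiting linear system is that of \cite[Lemma~3.2]{AFHZ1}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Lemma~\ref{lem:sep} and \eqref{eq:PF} give the assertions on $p^*$. Put $\xi:=\ell_s(a_t^k-a_s^k)$. By \eqref{eq:fine}, \eqref{eq:Pdiff}, and \eqref{eq:PF},
\[
A\xi+(\ell_t-\ell_s)q(a_t^k)=H_s-H_t+O(L\cR),\qquad\bigl(q(a_s^k)+q(a_t^k)\bigr)\cdot\xi=O(L\cR).
\]
The map $(\xi,r)\mapsto(A\xi+rq,\,q\cdot\xi)$ is invertible because $q\cdot A^{-1}q>0$. Hence $\xi$ and $\ell_t-\ell_s$ are bounded. We may then replace $q(a_s^k)$ and $q(a_t^k)$ by $q$, and $\xi$ by $L(a_t^k-a_s^k)$, at the cost $O(S)=O(L\cR)$. Solving with \eqref{eq:B} and averaging over $s$, we obtain
\begin{equation}\label{eq:d}
\ell_t-L=\delta_t(p)+O(L\cR),\qquad d_t:=a_t^k-\frac{\rho^k}{2\pi N}=-\frac{A^{-1}\cB_t(p)}{L}+O(\cR).
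\end{equation}
This gives the limits of the relative scales. With \eqref{eq:ba}, it gives the expansion in (ii) with error $O(\cR)$. Thus $|b|\le C\cE_k+CS/L$. Proposition~\ref{prop:stab} gives $S\le C(|b|+\Up)$, so $S\le C\cE_k$. Since $\sum_t\cB_t=0$, the same expansion gives $\cE_k\le C(|b|+\cR)$. Therefore
\[
S\asymp|b|+\Up\asymp\cE_k .
\]
This proves (ii) and the first estimate in (i). Lemma~\ref{lem:low} proves (iii).

For $1<r\le2$, let $1/r'=1/r-1/2$, so that $r'>2$. Both $\omega_t^{1/2}$ and $\lam_t(1+\lam_t|x|)^{-1}1_{D_t}$ have $L^{r'}$ norm $O(\lam_t^{2-2/r})$. H\"older's inequality, \eqref{eq:lin}, and \eqref{eq:Ups} give $\|f_{i,t}\|_{L^r}+\|\tilde f_{i,t}\|_{L^r}\le C\lam_t^{2-2/r}S$. Since $u-U_{p,\lam,0}=A\cG(\mu-\sum_tV_t)$, the second estimate in (i) follows from \eqref{eq:split} and elliptic regularity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Expanding $P$ at the mean of the $a_t^k$ gives the variance identity of \cite[Proposition~3.1]{AFHZ1} in the form
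\[
\Lambda_{I,N}(\rho^k)=\frac1N\sum_tP(a_t^k)+\frac1N\sum_td_t\cdot Ad_t .
\]
We have $A^{-1}\cB_t\in q^\perp$, where $A$ is negative definite. For $N=1$, both $d_1$ and $\cB$ vanish. In either case \eqref{eq:PF}, \eqref{eq:d}, and the hypothesis give
\[
|\rho^k-\rho^*|+\frac{|\cB(p^k)|^2}{L^2}\le C\Bigl(\Up+\Up^{1/2}S+\frac{S^2}{L^2}\Bigr).
\]
Since $S\asymp\cE_k$, the right side also bounds $cS^2$. Hence $S\le C\Up^{1/2}$, and then $|\rho^k-\rho^*|\le C\Up$ and $\cB(p^*)=0$. If $p^*$ is nondegenerate, \eqref{eq:PF} gives
\[
|\cB(p^k)|\le C|p^k-p^*|\le C|\nabla\cF(p^k)|\le C\sqrt L\,S .
\]
In this case, and also when $N=1$, we get $\cE_k\le C\Up+o(\cE_k)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Assume (H1)--(H2), let $M$ not be a torus, and fix any $\rho^*\in\Gamma_1$. Choose smooth $h$ with $\cF$ Morse, and indices $i\in\widehat I$ and $j\ne i$. Replacing $(h_i,h_j)$ by $(h_ie^{\zeta/\rho_i^*},h_je^{-\zeta/\rho_j^*})$ does not change $\cF$. For a suitable smooth $\zeta$, the hypothesis of Theorem~\ref{thm:rate}(iii) then holds at every critical point. The Leray--Schauder degree is $1$ below $\Gamma_1$, and $1$ minus the Euler characteristic between $\Gamma_1$ and $\Gamma_2$ \cite[Theorem~1.2]{LZ11}. So there are blow-up solutions with $\rho^k=x_k\rho^*$ and $x_k\to1$. For them $\|w^k\|\asymp\Up_k$.
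\end{remark}

\section{Balanced trees and loss of quantization}\label{sec:tree}

We identify a vertex with the set of leaves at or below it, and $T'$ denotes the parent of $T$. Trees of clusters also organize the neck analysis in \cite{MMM}. Here they carry the matching conditions \eqref{eq:match}.

\subsection{The tree of an almost critical sequence}

\begin{proposition}\label{prop:nec}
The masses in Proposition~\ref{prop:ext} are the leaf masses of a balanced tree. If $K=2$, they are equal.
\end{proposition}

\begin{proof}
For $K=1$, use one edge and the root vector $q(a_1)$. For $K\ge2$, assume that all ratios of distances between centers converge in $[0,\infty]$. The root is $\{1,\dots,K\}$. If $|T|\ge2$, let $e^{-\ell_T}$ be the diameter of $\{p_t:t\in T\}$. The children of $T$ are the classes of the relation $e^{\ell_T}d(p_s,p_t)\to0$. For a leaf, $\ell_T:=\ell_t$. Then $l_T:=\ell_T-\ell_{T'}\to\infty$, and $\ell_{st}=\ell_T+O(1)$ for the smallest $T$ containing $s$ and $t$. Summing over the vertices other than the root,
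\begin{equation}\label{eq:path}
Y_t^k=\ell_{\rm root}\,q(a^k_{\rm root})+\sum_{T\ni t}l_Tq(a_T^k)+O(1).
\end{equation}
Put $L_T:=\max_{t\in T}\ell_t-\ell_T$. If $T$ is not a leaf and $t\in T$, define
\[
Y_{T,t}:=\lim\frac1{L_T}\sum_{t\in T_1\subsetneq T}l_{T_1}q(a_{T_1}^k),\qquad Y_T:=\max_{t\in T}Y_{T,t}>0,
\]
with the maximum taken componentwise. For a leaf, set both vectors to zero. By \eqref{eq:means}, $\phi_{i,s}-\phi_{i,t}=o(L_T)$ for $s,t\in T$. If $a_{i,t}>0$, then $\log a_{i,s}^k\le\log a_{i,t}^k+C$. So \eqref{eq:match} and \eqref{eq:path} give $Y_{T,t}\preceq_{a_t}Y_T$. With $\alpha_T:=\lim l_T/L_{T'}$ and $\beta_T:=\lim L_T/L_{T'}$, we have
\[
Y_{T',t}=\alpha_Tq(a_T)+\beta_TY_{T,t}\qquad(t\in T).
\]
Taking the maximum over $t\in T$ proves \eqref{eq:tree}. For $K=2$, both leaves are children of the root, and Lemma~\ref{lem:alg}(iv) applies.
\end{proof}

\subsection{Construction of almost critical sequences}

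\begin{proposition}\label{prop:suf}
Every $\rho\in\Sigma$ admits an almost critical sequence with $\rho^k\equiv\rho$. Moreover $\Gamma_N\subset\Sigma$, and for $\rho\in\Gamma_N$ the energy can be kept bounded.
\end{proposition}

\begin{proof}
\emph{The configuration.} Take a balanced tree with $\rho=2\pi\sum_ta_t$. By \eqref{eq:tree}, $\alpha_T>0$ if $T$ is a leaf or $\beta_T=0$. Start from $L_{\rm root}:=k$, and put $l_T:=\alpha_TL_{T'}$. If $\beta_T>0$, set $L_T:=\beta_TL_{T'}$ and $\eta_T:=0$. If $\beta_T=0$, set $L_T:=l_T^{1/3}$ and $\eta_T:=L_TY_T$. Each nonzero $l_T$ lies between $k^c$ and $Ck$. Condition \eqref{eq:tree} reads $l_Tq(a_T)+L_TY_T-\eta_T\preceq_{a_T}L_{T'}Y_{T'}$. Summing along the path to a leaf gives
\begin{equation}\label{eq:tele}
\sum_{T\ni t}\bigl(l_Tq(a_T)-\eta_T\bigr)\preceq_{a_t}kY_{\rm root}.
\end{equation}
For a large constant $C_0$, set $\ell_{\rm root}:=C_0$, $\ell_T:=\ell_{T'}+l_T+C_0$, and $\lam_t:=e^{\ell_t}$. Number the vertices by distinct positive integers $j(T)$. In a fixed chart, let $p_t$ be the point $(\sum_{T\ni t}j(T)e^{-\ell_{T'}},0)$. Then $\ell_{st}=\ell_T+O(1)$ for the last common ancestor $T$ of $s$ and $t$. With profiles of mass $a_t$ from (F1), this is a configuration. Fix $\gamma<\min_{i,t}q_i(a_t)$ and put $z:=A\cG\sum_tV_t$.

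\emph{Corrections in the necks.} Let $\Xi:\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. When $l_T>0$, pick a leaf $s\in T$ and set
\[
\zeta_T:=\Xi\Bigl(\frac{-\log(\lam_s^{-1}+d(\cdot,p_s))-\ell_{T'}}{l_T}\Bigr).
\]
Then $\|\nabla\zeta_T\|_{L^2}^2\le C/l_T$. The value $\zeta_T(p_t)$ is $1$ for $t\in T$ and $0$ otherwise. By \eqref{eq:cell}, $|\zeta_T-\zeta_T(p_t)|\le Cl_T^{-1}\log(2+\lam_td(\cdot,p_t))$ on $\Omega_t$. For a leaf, $\zeta_t$ is supported in $\Omega_t$ and equals $1$ on $B_t:=B(p_t,e^{l_t/4}/\lam_t)$. Put
\[
\widehat u:=z-\sum_T\eta_T\zeta_T-kY_{\rm root}.
\]
By \eqref{eq:pot}, the computation in \eqref{eq:path}, and \eqref{eq:tele}, $\widehat u_i(p_t)-2\ell_t$ is bounded above, and it is bounded if $a_{i,t}>0$. By \eqref{eq:pot} and \eqref{eq:cell},
\[
\widehat u_i\le\widehat u_i(p_t)-\bigl((Aa_t)_i-o(1)\bigr)\log\bigl(1+\lam_td(\cdot,p_t)\bigr)+C\qquad\text{on }\Omega_t .
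\]
Hence $h_ie^{\widehat u_i}\le C\omega_t$ on $\Omega_t$. If $a_{i,t}>0$, then \eqref{eq:locpot} gives $\widehat u_i-\widehat u_i(p_t)\to\log(\nu_{i,t}/\nu_{i,t}(0))$ in the $t$-th blow-up coordinate. In that case define the bounded number $\theta_{i,t}$ by
\[
e^{\theta_{i,t}}\int_{B_t}h_ie^{\widehat u_i}=2\pi a_{i,t}.
\]
If $a_{i,t}=0$, set $\theta_{i,t}:=-l_t^{1/3}$. Let $\tilde u_i:=\widehat u_i+\sum_t\theta_{i,t}\zeta_t$, and obtain $u\in\cH$ from $\tilde u$ by subtracting the means.

\emph{The gradient.} The coefficient of each $\zeta_T$ is $O(l_T^{1/3})$, so $\|u-z\|\to0$. Dominated convergence gives $|h_ie^{\tilde u_i}1_{\Omega_t}-V_{i,t}|_t\to0$. The integral of this difference is $O(1/k)$, by the choice of $\theta_{i,t}$ and because $\int_{M\setminus B_t}\omega_t\le Ce^{-\gamma l_t/4}$. Thus $\int h_ie^{\tilde u_i}=\rho_i+O(1/k)$, and both statements remain true with $h_ie^{\tilde u_i}$ replaced by $\mu_i=\rho_ih_ie^{u_i}/\int h_ie^{u_i}$. Since $\ell_t\le Ck$, \eqref{eq:dual} yields
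\[
\nabla J_\rho(u)=A^{-1}(u-z)-\cG\Bigl(\mu-\sum_tV_t\Bigr)\to0 .
\]
By \eqref{eq:gram}, $\|u\|\to\infty$.

For $\rho=2\pi N\sigma\in\Gamma_N$, attach $N$ leaves of mass $\sigma$ to the root, with $Y_{\rm root}=q$ and $\alpha_t=1$. Then $u-z$ is bounded in $L^\infty$. By \eqref{eq:gram}, the quadratic part of $J_\rho(u)$ is $\pi Nk\,\sigma\cdot A\sigma+O(1)$. Also $\log\int h_ie^{u_i}=kq_i+O(1)$ and $\rho\cdot q=\pi N\sigma\cdot A\sigma$. So $J_\rho(u)=O(1)$.
\end{proof}

\subsection{The exceptional parameters}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The first assertion follows from Propositions~\ref{prop:nec} and~\ref{prop:suf}, which also give $\mathbb N\subset\Sigma_\sigma$. Write $q=q(\sigma)$.

(i) Let $A\sigma=4\,\one$, and take a balanced tree of total mass $x\sigma$. Put $a^\circ:=a-\frac{\one\cdot a}{\one\cdot\sigma}\sigma$. By (H), $q(a)\cdot a^\circ=a^\circ\cdot Aa^\circ\le0$, with equality only for $a^\circ=0$. Moreover $X\preceq_aY$ implies $Y\cdot a^\circ\le X\cdot a^\circ$. So \eqref{eq:tree} gives
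\[
Y_{T'}\cdot a_T^\circ\le\alpha_T\,a_T^\circ\cdot Aa_T^\circ+\beta_T\,Y_T\cdot a_T^\circ .
\]
Summing over children and using induction from the leaves, we find that all $Y_{T'}\cdot a_T^\circ$ and $Y_T\cdot a_T^\circ$ are nonpositive. At the root, $a^\circ=0$. If $Y_{T'}\cdot a_{T'}^\circ=0$, then both terms on the right vanish for every child $T$. As $\alpha_T+\beta_T>0$, this gives $Y_T\cdot a_T^\circ=0$. Descending to the leaves, where $\alpha_t>0$, we get $a_t^\circ=0$. Thus $a_t=\sigma$ for all $t$, and $x\in\mathbb N$.

(ii) Suppose that an almost critical sequence at $2\pi x\sigma$ has $K$ bubbles. By Lemma~\ref{lem:alg}(iii), $a_t\cdot q\ge\sigma\cdot q$, so $x\ge K$. If $K\le2$, the masses are equal and $x=K$. Hence $\Sigma_\sigma\cap(0,3]=\{1,2,3\}$.

Since $A\sigma\ne4\,\one$, Lemma~\ref{lem:alg}(ii) shows that $q$ is not parallel to $\one$. Choose $\theta$ so that $\mathbf e:=A^{-1}(\one-\theta q)\ne0$ is orthogonal to $q$. For $|s|\le s_0$, the implicit function theorem gives positive vectors
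\[
a(s)=\varphi(s)\sigma+s\mathbf e\in\Pi,\qquad\varphi(0)=1,\qquad\varphi'(0)=0 .
\]
By Lemma~\ref{lem:alg}(iii), $\varphi(s)>1$ for $s\ne0$. The vector
\[
q(a(s))=(\varphi-s\theta)q+(2\varphi-2+s)\one
\]
is a positive multiple of $q+\iota(s)\one$, where $\iota(0)=0$ and $\iota'(0)=1$. So for small $s_0$ and $-s_0\le s\le0\le s'\le s_0$, the vector $q(a(s'))$ is a positive multiple of $q(a(s))+\eta\one$ for some $\eta\in[0,1]$. For $j\ge2$, we have $q(ja)=j\bigl(q(a)+(2-\frac2j)\one\bigr)$. Thus $q(a(s'))$ is a nonnegative combination of $q(ja(s))$ and $q(a(s))$.

Let $K\ge3$, $j:=\lceil K/2\rceil$, and $s:=-(K-j)s'/j$. Give the root the vector $q(a(s'))$, and attach to it $K-j$ leaves of mass $a(s')$ and one further vertex. Give that vertex the vector $q(a(s))$ and $j$ leaves of mass $a(s)$. This tree is balanced. Its total mass is $x\sigma$, with $x=j\varphi(s)+(K-j)\varphi(s')$. Since $K-j\ge K/3$, the values of $x$ for $s'\in[0,s_0]$ cover $[K,(1+c)K]$ with $c=(\varphi(s_0)-1)/3$.
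\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PS}]
The map $A\nabla J_\rho$ is the identity minus a compact map, so bounded Palais--Smale sequences are precompact. If $\rho\notin\bigcup_N\Gamma_N$, Theorem~\ref{thm:dec} excludes unbounded ones. If $\rho\in\Gamma_N$, Proposition~\ref{prop:suf} provides one.
\end{proof}

\end{document}
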